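\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\grad}{\nabla^\eps}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Tiny fluctuations via a renewal identity]
{Tiny fluctuations of the averaging process\\ via a pathwise renewal identity}
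\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sau proved that the averaging process on the discrete torus $\T_\eps^d$, centered and magnified by $\eps^{-(d/2+1)}$, converges to a Gaussian field driven by a conservative noise with explicit covariance. We give a short, self-contained proof. The main step is a law of large numbers for squared discrete gradients, which we obtain by applying It\^o's formula to one explicit quadratic form. The outcome is a renewal identity with a kernel of mass at most $1/2$ and a small martingale remainder, and it controls both the mean and the variance. Malliavin calculus, ultracontractivity and localization estimates are not needed. The proof covers all continuous initial profiles and gives convergence in $H^{-\alpha}$ for every $\alpha>1+d/2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

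\section{Introduction, model and main results}

In the averaging process, each vertex of a graph carries a real number, and each edge, at the times of its own Poisson clock, replaces the numbers at its endpoints by their mean. We refer to \cite{AL} for an introduction and to \cite{CDSZ,QS} for results on mixing. On the discrete torus, under diffusive scaling, the process concentrates around the solution of the heat equation \cite{SauConc}.

The fluctuations around this limit were determined by Sau \cite{Sau}. They are Gaussian, and smaller by a factor $\eps$ than in a standard particle system, because the noise acts only through the gradient of the profile. The difficulty is that squared discrete gradients do not average to the square of the limiting gradient. The updates keep roughening the profile at the lattice scale, and this contributes to the limiting covariance.

In \cite{Sau}, the mean and the variance of space-time averages of squared gradients are treated by different methods. The mean is expanded in a series of iterated integrals, which is analyzed term by term. The variance is bounded through the Poincar\'e inequality on Poisson space. This requires following the effect of one extra update over two time ranges, using ultracontractivity \cite{QS,SauConc}, several gradient estimates and a spatial localization.

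Related Gaussian limits have since been obtained for random walks in space-time random media \cite{DP} and for a stochastic advection-diffusion equation \cite{KLM}. Drillick, Parekh and Sau \cite{DPS} identify the KPZ scale of the averaging process on $\Z$ by means of its multi-point motions. They also point out that \cite{DP} can be adapted to give the analogue of Sau's theorem on the line. We are not aware of another proof of the theorem on the torus.

Here we derive the mean and the variance from a single identity. Apart from It\^o's formula, the only facts about the process that enter are the maximum principle and the energy identity of Aldous and Lanoue, and we prove both. No result of \cite{Sau} is assumed.

\smallskip
We use the following notation. Let $d\ge1$, $\T^d=(\R/\Z)^d$ and $\T_\eps^d=(\eps\Z/\Z)^d$, where $\eps^{-1}\ge2$ is an integer. For real functions on $\T_\eps^d$, set
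\[
(v,w)_\eps=\eps^d\sum_{x\in\T_\eps^d}v(x)w(x),\qquad
\norm w_\eps^2=(w,w)_\eps,\qquad
\grad_iw(x)=\frac{w(x+\eps e_i)-w(x)}\eps .
\]
For vector fields, such as $\grad w=(\grad_iw)_{i\le d}$, the inner product includes a sum over components. The discrete Laplacian is $\Delta_\eps=-(\grad)^*\grad$, where the star denotes the adjoint, and $P_t^\eps=e^{t\Delta_\eps/2}$. The norm $\norm\cdot_\infty$ is the supremum over all variables and components. Constants $C$ depend only on $d$.

\subsection{The model}
Let $N^j(x)$, for $x\in\T_\eps^d$ and $1\le j\le d$, be independent Poisson processes of rate $\eps^{-2}$, and put $\bar N_t^j(x)=N_t^j(x)-\eps^{-2}t$. The \emph{averaging process} $(u_t^\eps)_{t\ge0}$ is piecewise constant and right-continuous. When $N^j(x)$ jumps, the current configuration $w$ is replaced by
\begin{equation}\label{eq:update}
w^{x,j}=w+\tfrac\eps2\,\grad_jw(x)\,b_{x,j},\qquad
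b_{x,j}=\one_x-\one_{x+\eps e_j}.
\end{equation}
This averages the values at $x$ and $x+\eps e_j$. Throughout, $u_0^\eps$ is the restriction to $\T_\eps^d$ of a fixed $u_0\in\cC(\T^d)$, and $u_t$ is the solution of $\partial_tu=\frac12\Delta u$ on $\T^d$ started from $u_0$. Recall that
\begin{equation}\label{eq:energy-cont}
\int_0^\infty\!\!\int_{\T^d}|\nabla u_t|^2\,\dd x\,\dd t
\le\norm{u_0}_{L^2(\T^d)}^2\le\norm{u_0}_\infty^2 .
\end{equation}
The \emph{fluctuation field} is the random distribution
\begin{equation}\label{eq:field}
\cY_t^\eps(f)=\eps^{-(d/2+1)}\big(u_t^\eps-\E[u_t^\eps],f\big)_\eps,
\qquad f\in\cC^\infty(\T^d).
\end{equation}

\subsection{Nonequilibrium fluctuations}
The limiting covariance is built from the $d\times d$ matrix
\begin{equation}\label{eq:kappa}
\kappa_{ij}=\frac12\int_{\T^d}
\frac{\psi(\theta_i)\,\psi(\theta_j)}{\psi(\theta_1)+\dots+\psi(\theta_d)}\,\dd\theta,
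\qquad \psi(z)=1-\cos(2\pi z).
\end{equation}
Its entries are positive, its rows sum to $\frac12$, and it is invariant under relabeling of the coordinates. Put $A=(I-\kappa)^{-1}$. Then $A-I=\sum_{n\ge1}\kappa^n$ has positive entries, row sums $1$ and the same invariance. Hence
\begin{equation}\label{eq:A}
A_{ii}=1+\mathfrak a,\qquad A_{ij}=\frac{1-\mathfrak a}{d-1}\quad(i\ne j),
\end{equation}
with $\mathfrak a=1$ if $d=1$, and $\mathfrak a=\mathfrak a(d)\in(0,1)$ if $d\ge2$.

Let $\xi=(\xi^{ij})_{i,j\le d}$ be a matrix of independent space-time white noises, where $\xi^{ij}$ has variance $A_{ij}$, and consider the equation
\begin{equation}\label{eq:SPDE}
\partial_t\cY_t=\tfrac12\Delta\cY_t-\tfrac12\nabla\cdot(\xi\,\nabla u_t),
\qquad\cY_0=0 .
\end{equation}
As in \cite{Sau}, it is understood as a martingale problem: for each $f\in\cC^\infty(\T^d)$,
\begin{equation}\label{eq:MP}
\cM_t(f)=\cY_t(f)-\int_0^t\cY_s(\tfrac12\Delta f)\,\dd s
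\end{equation}
is a martingale in the filtration of $\cY$, with quadratic variation
\begin{equation}\label{eq:MP-bracket}
\langle\cM(f)\rangle_t=\frac14\sum_{i,j=1}^dA_{ij}
\int_0^t\!\!\int_{\T^d}(\partial_if)^2(\partial_ju_s)^2\,\dd x\,\dd s .
\end{equation}
With $\phi_m(x)=e^{2\pi\ii m\cdot x}$, the Sobolev space $H^{-\alpha}=H^{-\alpha}(\T^d)$ has norm given by $\norm Y_{H^{-\alpha}}^2=\sum_{m\in\Z^d}(1+|m|^2)^{-\alpha}|Y(\phi_m)|^2$.

\begin{theorem}[Fluctuations]\label{th:flu}
Let $u_0\in\cC(\T^d)$ and $\alpha>1+d/2$. Equation \eqref{eq:SPDE} has a solution $\cY$ with paths in $\cC([0,\infty);H^{-\alpha})$, unique in law. As $\eps\to0$, the fields $\cY^\eps$ converge in law to $\cY$ in the Skorokhod space $\cD([0,\infty);H^{-\alpha})$.
\end{theorem}

This contains \cite[Theorem 1]{Sau}, which assumes $u_0\in\cC^2(\T^d)$ and $\alpha>3+d/2$.

\begin{remark}[Value of $\mathfrak a$]
For $d\ge2$, a diagonal entry of the identity $(I-\kappa)A=I$ gives
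\[
\mathfrak a=\frac{1-2(d-2)\kappa_{12}}{1+2d\,\kappa_{12}} .
\]
This is the constant of \cite{Sau}, where $\kappa_{12}$ is called $\mathfrak c$.
\end{remark}

\subsection{Averages of squared gradients}
The quadratic variations associated with $\cY^\eps$ have the form
\[
\Gamma_t^\eps(g)=\sum_{i=1}^d\int_0^t\big(g_s^i,(\grad_iu_s^\eps)^2\big)_\eps\,\dd s,
\]
for suitable $g=(g_s^i(x))$. Their limits are identified by the next result, which is \cite[Theorem 2]{Sau} when $u_0\in\cC^2(\T^d)$.

\begin{theorem}[Law of large numbers]\label{th:LLN}
Let $u_0\in\cC(\T^d)$, let $g:[0,\infty)\times\T^d\to\R^d$ be continuous, and let $t\ge0$. As $\eps\to0$, $\Gamma_t^\eps(g)$ converges in mean square to
\[
\Gamma_t(g)=\sum_{i,j=1}^dA_{ij}\int_0^t\!\!\int_{\T^d}g_s^i\,(\partial_ju_s)^2\,\dd x\,\dd s .
\]
\end{theorem}

\subsection{Proof ideas and their sources}
Let $H_t(w)$ be the weighted energy that the \emph{deterministic} heat flow would dissipate after time $t$, if started from $w$ at that time. We follow $H_t(u_t^\eps)$ along the \emph{random} dynamics. By \eqref{eq:update}, an update adds a dipole $b_{x,j}$ with amplitude proportional to $\grad_ju^\eps(x)$. Since $H_t$ is a quadratic form, its increment has a linear and a quadratic part in this amplitude. On average, the linear part reproduces the heat flow, which $H_t$ already accounts for. The quadratic part is again a weighted squared gradient, with a new weight $K^\eps g$ at most half as large as $g$. The equation therefore closes:
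\[
\Gamma^\eps(g)=\text{(heat flow term)}+\Gamma^\eps(K^\eps g)+\text{(small martingale)}.
\]
Inverting $I-K^\eps$ bounds the variance. Since $K^\eps$ tends to the matrix $\kappa$, the same identity shows that $(I-\kappa)^{-1}$ appears in the mean.

Several ingredients come from \cite{Sau}. These are the reduction of Theorem \ref{th:flu} to Theorem \ref{th:LLN}, in the tradition of Holley and Stroock \cite{HS}, the kernel of $K^\eps$ and its masses, and the use of the maximum principle to avoid fourth moments. Moreover, the expectation of our identity is an integrated form of the renewal equation behind \cite[Proposition 2.1]{Sau}; see \cite{BB,SauConc} for related second-moment computations. An earlier use of a contracting kernel made of heat kernel gradients, also to control a quadratic variation, is due to Bertini and Giacomin \cite{BG}. Comparing an additive functional with a martingale through a corrector is classical \cite{KV}, and martingales of quadratic functionals are used for the exclusion process in \cite{GJ}. What we add is that the renewal equation holds path by path, up to one martingale that can be estimated directly.

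\subsection{Organization}
Section \ref{sec:grad} contains elementary bounds and defines $K^\eps$. The renewal identity and the variance bound are proved in Section \ref{sec:var}. Section \ref{sec:mean} computes the mean, using a Fourier calculation given in the Appendix. Theorem \ref{th:flu} is deduced in Section \ref{sec:flu}.

\section{Discrete gradients}\label{sec:grad}

\subsection{Energy bounds}
The dipoles satisfy
\begin{equation}\label{eq:dipole}
(b_{x,j},w)_\eps=-\eps^{d+1}\grad_jw(x),\qquad\norm{b_{x,j}}_\eps^2=2\eps^d .
\end{equation}
Hence, for every symmetric operator $B$, expanding the square in \eqref{eq:update} gives
\begin{equation}\label{eq:jump}
(w^{x,j},Bw^{x,j})_\eps-(w,Bw)_\eps
=\eps^{d+2}\,\grad_jw(x)
\Big[\frac{(b_{x,j},Bb_{x,j})_\eps}{4\eps^d}\,\grad_jw(x)-\grad_jBw(x)\Big].
\end{equation}

\begin{lemma}\label{lem:energy}
For all $t\ge0$ and $w:\T_\eps^d\to\R$,
\begin{align}
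\norm{\grad u_t^\eps}_\infty&\le2\eps^{-1}\norm{u_0}_\infty,\label{eq:max}\\
\E\int_0^\infty\norm{\grad u_s^\eps}_\eps^2\,\dd s&\le2\norm{u_0}_\infty^2,\label{eq:energy}\\
\int_0^\infty\norm{\grad P_s^\eps w}_\eps^2\,\dd s&\le\norm w_\eps^2 .\label{eq:energy-heat}
\end{align}
\end{lemma}

\begin{proof}
Averaging does not increase the supremum norm, whence \eqref{eq:max}. For $B=I$, the right-hand side of \eqref{eq:jump} is $-\frac12\eps^{d+2}(\grad_jw(x))^2$. Multiplying by the rate $\eps^{-2}$ and summing over $(x,j)$, we get the identity $\frac{\dd}{\dd s}\E\norm{u_s^\eps}_\eps^2=-\frac12\E\norm{\grad u_s^\eps}_\eps^2$ of \cite{AL}, and so \eqref{eq:energy}. Finally, $\frac{\dd}{\dd s}\norm{P_s^\eps w}_\eps^2=-\norm{\grad P_s^\eps w}_\eps^2$.
\end{proof}

\subsection{A spectral bound}
For $\theta\in\T^d$, put $\sigma_j(\theta)=e^{2\pi\ii\theta_j}-1$ and $\sigma=(\sigma_j)_{j\le d}$. Then $|\sigma_j(\theta)|^2=2\psi(\theta_j)$ and, for all $m\in\Z^d$,
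\begin{equation}\label{eq:fourier}
\grad_j\phi_m=\eps^{-1}\sigma_j(\eps m)\,\phi_m,\qquad
-\Delta_\eps\phi_m=\lambda_m^\eps\phi_m,\qquad
\lambda_m^\eps=\eps^{-2}|\sigma(\eps m)|^2 .
\end{equation}
As $\eps\to0$, $\lambda_m^\eps$ tends to $\lambda_m=4\pi^2|m|^2$.

\begin{lemma}\label{lem:log}
In the operator norm induced by $\norm\cdot_\eps$ on vector fields,
\[
\int_0^\infty\norm{\grad P_s^\eps(\grad)^*}_{\rm op}\,\dd s\le C\log(1/\eps).
\]
\end{lemma}

\begin{proof}
The operator equals $SS^*$ with $S=\grad P_{s/2}^\eps$. Its norm is that of $S^*S=-\Delta_\eps P_s^\eps$, namely $\max_m\lambda_m^\eps e^{-s\lambda_m^\eps/2}$. The nonzero eigenvalues lie between $4\eps^{-2}\sin^2(\pi\eps)\ge16$ and $4d\eps^{-2}$. So the maximum is at most $C\min(\eps^{-2},s^{-1},s^{-2})$, and it remains to integrate.
\end{proof}

\subsection{The renewal operator}
Let $\cG_T$ be the Banach space of bounded Borel functions $g:[0,\infty)\times\T^d\to\R^d$ that vanish after time $T$, with norm $\norm\cdot_\infty$. Put $\cG=\bigcup_T\cG_T$. For $g\in\cG$, define
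\[
\cE_t^g(w)=\sum_{i=1}^d\big(g_t^i,(\grad_iw)^2\big)_\eps,\quad
\Gamma^\eps(g)=\int_0^\infty\cE_t^g(u_t^\eps)\,\dd t,\quad
\bar\Gamma^\eps(g)=\int_0^\infty\cE_t^g(P_t^\eps u_0^\eps)\,\dd t .
\]
Thus $\Gamma_t^\eps(g)=\Gamma^\eps(\one_{[0,t]}g)$, and $\bar\Gamma^\eps(g)$ is deterministic. By \eqref{eq:energy},
\begin{equation}\label{eq:L1}
\E|\Gamma^\eps(g)|\le2\norm g_\infty\norm{u_0}_\infty^2 .
\end{equation}
The energy dissipated by a dipole defines nonnegative measures on $[0,\infty)\times\T^d$, and with them an operator on weights:
\begin{align}
\mu_{ij}^\eps(\dd s,\dd z)&=\frac14\sum_{y\in\T_\eps^d}
\big(\grad_iP_s^\eps b_{0,j}(y)\big)^2\,\dd s\,\delta_y(\dd z),\label{eq:mu}\\
(K^\eps g)_t^j(x)&=\sum_{i=1}^d\int g_{t+s}^i(x+z)\,\mu_{ij}^\eps(\dd s,\dd z).\label{eq:K}
\end{align}
By \eqref{eq:energy-heat} and \eqref{eq:dipole}, the mass of $\sum_i\mu_{ij}^\eps$ is at most $\norm{b_{0,j}}_\eps^2/(4\eps^d)=\frac12$. Hence $K^\eps$ maps each $\cG_T$ into itself, and
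\begin{equation}\label{eq:contraction}
\norm{K^\eps g}_\infty\le\tfrac12\norm g_\infty .
\end{equation}

\section{Proof of Theorem \ref{th:LLN}. Variance via the renewal identity}\label{sec:var}

The aim of this section is the following estimate. The corresponding bound in \cite[Theorem 3]{Sau} has order $\eps^\gamma$ for any $\gamma<d^2/(2d+4)$.

\begin{theorem}[Variance]\label{th:var}
For all $g\in\cG$,
\[
\operatorname{Var}\big(\Gamma^\eps(g)\big)
\le C\,\eps^d\log^2(1/\eps)\,\norm g_\infty^2\norm{u_0}_\infty^4 .
\]
\end{theorem}

It follows at once from the identity on which the whole paper rests.

\begin{proposition}[Renewal identity]\label{pr:renewal}
For all $g\in\cG$,
\begin{equation}\label{eq:renewal}
\Gamma^\eps(g-K^\eps g)=\bar\Gamma^\eps(g)+R^\eps(g),
\end{equation}
where $\E[R^\eps(g)]=0$ and $\E[R^\eps(g)^2]\le C\eps^d\log^2(1/\eps)\norm g_\infty^2\norm{u_0}_\infty^4$.
\end{proposition}

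\begin{proof}[Proof of Theorem \ref{th:var}]
Let $g\in\cG_T$. By \eqref{eq:contraction}, there is $h\in\cG_T$ with $h-K^\eps h=g$ and $\norm h_\infty\le2\norm g_\infty$. By \eqref{eq:renewal}, $\Gamma^\eps(g)$ differs from $R^\eps(h)$ by a constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:renewal}]
Let $g\in\cG_T$, and let weights act on vector fields by componentwise multiplication. Define
\[
H_t(w)=\int_t^\infty\cE_s^g(P_{s-t}^\eps w)\,\dd s=(w,B_tw)_\eps,\qquad
B_t=\int_t^\infty P_{s-t}^\eps(\grad)^*g_s\grad P_{s-t}^\eps\,\dd s .
\]
Then $H_0(u_0^\eps)=\bar\Gamma^\eps(g)$ and $H_T=0$.

\smallskip\noindent\emph{The identity.}
The symmetric matrix $B_t$ is absolutely continuous in $t$, with derivative $-(\grad)^*g_t\grad-\frac12(\Delta_\eps B_t+B_t\Delta_\eps)$ almost everywhere. That is,
\begin{equation}\label{eq:dtH}
\partial_tH_t(w)=-\cE_t^g(w)+(\grad w,\grad B_tw)_\eps .
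\end{equation}
By \eqref{eq:mu}, \eqref{eq:K} and translation invariance, $H_t(b_{x,j})=4\eps^d(K^\eps g)_t^j(x)$. So \eqref{eq:jump} reads
\begin{equation}\label{eq:J}
J_t^{x,j}(w):=H_t(w^{x,j})-H_t(w)=\eps^{d+2}\,\grad_jw(x)\,(V_tw)^j(x),
\end{equation}
where $V_tw=(K^\eps g)_t\grad w-\grad B_tw$. Multiply \eqref{eq:J} by the rate $\eps^{-2}$, sum over $(x,j)$ and add \eqref{eq:dtH}. The terms containing $B_t$ cancel, leaving
\[
\partial_tH_t(w)+\eps^{-2}\sum_{x,j}J_t^{x,j}(w)=\cE_t^{K^\eps g}(w)-\cE_t^g(w).
\]
Now follow $H_t(u_t^\eps)$ from $t=0$ to $t=T$, differentiating between jumps and adding up the jumps. Writing $\dd N=\eps^{-2}\dd t+\dd\bar N$, we obtain
\[
0-\bar\Gamma^\eps(g)=\Gamma^\eps(K^\eps g)-\Gamma^\eps(g)+R^\eps(g),\qquad
R^\eps(g)=\sum_{x,j}\int_0^TJ_t^{x,j}(u_{t^-}^\eps)\,\dd\bar N_t^j(x).
\]
This is \eqref{eq:renewal}. The integrands are bounded and predictable, so $\E[R^\eps(g)]=0$.

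\smallskip\noindent\emph{The remainder.}
Since $P_s^\eps$ commutes with each $\grad_i$,
\[
\grad B_tw=\int_0^\infty\big(\grad P_s^\eps(\grad)^*\big)\,g_{t+s}\,P_s^\eps\grad w\,\dd s .
\]
As $P_s^\eps$ is a contraction for $\norm\cdot_\eps$, Lemma \ref{lem:log} and \eqref{eq:contraction} give
\begin{equation}\label{eq:V}
\norm{V_tw}_\eps\le C\log(1/\eps)\norm g_\infty\norm{\grad w}_\eps .
\end{equation}
Apply the It\^o isometry, bound the factor $\grad_jw(x)$ in \eqref{eq:J} by \eqref{eq:max}, and then use \eqref{eq:V}:
\begin{align*}
\E[R^\eps(g)^2]
&=\eps^{-2}\,\E\int_0^T\sum_{x,j}J_t^{x,j}(u_t^\eps)^2\,\dd t
\le4\eps^d\norm{u_0}_\infty^2\,\E\int_0^T\norm{V_tu_t^\eps}_\eps^2\,\dd t\\
&\le C\eps^d\log^2(1/\eps)\norm g_\infty^2\norm{u_0}_\infty^2\,
\E\int_0^T\norm{\grad u_t^\eps}_\eps^2\,\dd t .
\end{align*}
The energy bound \eqref{eq:energy} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{th:LLN}. Mean}\label{sec:mean}

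Theorem \ref{th:var}, applied to $\one_{[0,t]}g$, shows that the variance of $\Gamma_t^\eps(g)$ tends to zero. Theorem \ref{th:LLN} is thus reduced to the following statement.

\begin{theorem}[Mean]\label{th:mean}
For all continuous $g$ and all $t\ge0$, we have $\E[\Gamma_t^\eps(g)]\to\Gamma_t(g)$.
\end{theorem}

To pass to the limit in \eqref{eq:renewal}, we need two deterministic facts. The first is proved in the Appendix, and the second at the end of this section.

\begin{lemma}\label{lem:kernel}
If $h\in\cG$ is continuous, then $\norm{K^\eps h-\kappa h}_\infty\to0$.
\end{lemma}

\begin{lemma}\label{lem:heat}
If $h\in\cG$ is continuous, then
\[
\bar\Gamma^\eps(h)\longrightarrow
\bar\Gamma(h):=\sum_{j=1}^d\int_0^\infty\!\!\int_{\T^d}h_s^j\,(\partial_ju_s)^2\,\dd x\,\dd s .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:mean}]
First let $g\in\cG$ be continuous, and put $h=Ag$, so that $g=h-\kappa h$. Take expectations in \eqref{eq:renewal} for $h$. By \eqref{eq:L1} and the two lemmas,
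\begin{equation}\label{eq:mean}
\E[\Gamma^\eps(g)]=\bar\Gamma^\eps(h)+\E\big[\Gamma^\eps(K^\eps h-\kappa h)\big]
\longrightarrow\bar\Gamma(Ag).
\end{equation}
Now let $g$ be any continuous weight. By linearity, we may assume that its components are nonnegative. Choose continuous, compactly supported functions of time with $0\le\chi_-\le\one_{[0,t]}\le\chi_+\le1$. Then
\[
\Gamma^\eps(\chi_-g)\le\Gamma_t^\eps(g)\le\Gamma^\eps(\chi_+g),
\]
and \eqref{eq:mean} applies to both bounds. Let $\chi_\pm$ tend to $\one_{[0,t]}$ almost everywhere, with supports in $[0,t+1]$. By \eqref{eq:energy-cont} and dominated convergence, $\bar\Gamma(\chi_\pm Ag)$ tends to $\bar\Gamma(\one_{[0,t]}Ag)$. Since $A$ is symmetric, this equals $\Gamma_t(g)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:heat}]
If $u_0$ is a trigonometric polynomial, \eqref{eq:fourier} shows that $\grad_jP_s^\eps u_0^\eps-\partial_ju_s\to0$ uniformly on $[0,T]\times\T_\eps^d$. The claim is then the convergence of Riemann sums. In general, view $\bar\Gamma^\eps(h)$ and $\bar\Gamma(h)$ as quadratic forms in the initial profile. By Cauchy--Schwarz, \eqref{eq:energy-heat} and \eqref{eq:energy-cont}, replacing $u_0$ by $v_0$ changes either of them by at most $\norm h_\infty\norm{u_0-v_0}_\infty\norm{u_0+v_0}_\infty$. We conclude by the density of trigonometric polynomials in $\cC(\T^d)$.
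\end{proof}

\section{Proof of Theorem \ref{th:flu}}\label{sec:flu}

Each Fourier mode of $\cY^\eps$ is an explicit continuous function of a martingale. We prove that these martingales converge and that the high modes are uniformly small.

\subsection{Convergence of the martingales}
By \eqref{eq:update} and \eqref{eq:dipole}, an update at $(x,j)$ changes $(w,f)_\eps$ by $-\frac12\eps^{d+2}\grad_jw(x)\grad_jf(x)$. The resulting drift is $(w,\frac12\Delta_\eps f)_\eps$. Subtracting expectations and rescaling, we get
\begin{align}
\cY_t^\eps(f)&=\int_0^t\cY_s^\eps(\tfrac12\Delta_\eps f)\,\dd s+\cM_t^\eps(f),\label{eq:decomp}\\
\cM_t^\eps(f)&=-\frac{\eps^{d/2+1}}2\sum_{x,j}
\int_0^t\grad_ju_{s^-}^\eps(x)\,\grad_jf(x)\,\dd\bar N_s^j(x).\notag
\end{align}
The candidate limit is the continuous version of the Wiener integral
\begin{equation}\label{eq:wiener}
\cM_t(f)=\frac12\sum_{i,j=1}^d\int_0^t\!\!\int_{\T^d}
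\partial_if\,\partial_ju_s\;\xi^{ij}(\dd s,\dd x),
\end{equation}
which is well defined by \eqref{eq:energy-cont}. For smooth $f$ and $\tilde f$, the predictable covariations are
\begin{equation}\label{eq:brackets}
\begin{aligned}
\langle\cM^\eps(f),\cM^\eps(\tilde f)\rangle_t
&=\tfrac14\Gamma_t^\eps\big((\grad_if\,\grad_i\tilde f)_{i\le d}\big),\\
\langle\cM(f),\cM(\tilde f)\rangle_t
&=\tfrac14\Gamma_t\big((\partial_if\,\partial_i\tilde f)_{i\le d}\big).
\end{aligned}
\end{equation}

We use the martingale central limit theorem \cite[Theorem 7.1.4]{EK} in the following form. Let $M^\eps$ be square-integrable $\R^n$-valued martingales started from $0$, with continuous predictable covariation matrices, and with jumps bounded by constants tending to $0$. Suppose that $\langle M^\eps\rangle_t\to c(t)$ in probability for each $t$, where $c$ is deterministic and continuous. Then $M^\eps$ converges in law in $\cD([0,\infty);\R^n)$ to the continuous centered Gaussian process with independent increments and covariance $c(t)$.

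Almost surely no two clocks ring together, so by \eqref{eq:max} the jumps of $\cM^\eps(f)$ are at most $\eps^{d/2}\norm{u_0}_\infty\norm{\nabla f}_\infty$. Discrete gradients of smooth functions converge uniformly. Hence, by \eqref{eq:L1} and Theorem \ref{th:LLN}, the first line of \eqref{eq:brackets} converges in $L^1$ to the second. Therefore
\begin{equation}\label{eq:mart-conv}
\cM^\eps(f)\Longrightarrow\cM(f),\qquad
\text{jointly for any finite family of } f\in\cC^\infty(\T^d).
\end{equation}

\subsection{Estimates on the modes}
The functions $f_m(x)=\cos(2\pi m\cdot x)+\sin(2\pi m\cdot x)$, $m\in\Z^d$, form a real orthonormal basis of $L^2(\T^d)$. They satisfy $-\Delta_\eps f_m=\lambda_m^\eps f_m$ and $-\Delta f_m=\lambda_mf_m$. For real $Y$, we also have $\norm Y_{H^{-\alpha}}^2=\sum_m(1+|m|^2)^{-\alpha}Y(f_m)^2$.

For $\lambda\ge0$ and a c\`adl\`ag path $M$, the equation $y_t=-\frac\lambda2\int_0^ty_s\,\dd s+M_t$ has the unique solution
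\[
(\Phi_\lambda M)_t=M_t-\frac\lambda2\int_0^te^{-\lambda(t-s)/2}M_s\,\dd s .
\]
The map $(\lambda,M)\mapsto\Phi_\lambda M$ is continuous for locally uniform convergence of paths, and $\sup_t|(\Phi_\lambda M)_t|\le2\sup_t|M_t|$. Set
\[
y^{\eps,m}=\Phi_{\lambda_m^\eps}\cM^\eps(f_m),\qquad
y^{0,m}=\Phi_{\lambda_m}\cM(f_m).
\]
By \eqref{eq:decomp}, $y^{\eps,m}=\cY^\eps(f_m)$ for $\eps>0$. By \eqref{eq:brackets}, \eqref{eq:L1} and \eqref{eq:energy-cont}, both $\cM_t^\eps(f_m)$ and $\cM_t(f_m)$ have second moment at most $C|m|^2\norm{u_0}_\infty^2$, uniformly in $t$. Doob's inequality then gives, for all $\eps$ including $\eps=0$,
\begin{equation}\label{eq:tail}
\E\sum_{|m|>k}(1+|m|^2)^{-\alpha}\sup_{t\ge0}|y_t^{\eps,m}|^2
\le C\norm{u_0}_\infty^2\sum_{|m|>k}(1+|m|^2)^{1-\alpha}.
\end{equation}
Since $\alpha>1+d/2$, the right-hand side is finite and tends to $0$ as $k\to\infty$.

\subsection{Conclusion}
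\emph{Existence.} By \eqref{eq:tail}, the series $\cY_t=\sum_my_t^{0,m}f_m$ almost surely converges in $H^{-\alpha}$, uniformly in $t$. Thus $\cY$ is continuous and $\cY_0=0$. By construction, \eqref{eq:MP} holds for trigonometric polynomials $f$, with $\cM$ given by \eqref{eq:wiener}. It extends to all smooth $f$, whose Fourier series converge in $\cC^\infty(\T^d)$. In particular, $\cM(f)$ is adapted to the filtration of $\cY$, which is contained in that of $\xi$. So it is a martingale in the filtration of $\cY$, and \eqref{eq:MP-bracket} follows from \eqref{eq:brackets}.

\smallskip\noindent\emph{Uniqueness.} For any continuous solution, the martingales in \eqref{eq:MP} are continuous and start from $0$. By polarization, they have the deterministic covariations in the second line of \eqref{eq:brackets}. By L\'evy's characterization they are jointly Gaussian, with a law determined by these covariations. The $m$-th mode of the solution is $\Phi_{\lambda_m}$ applied to the martingale for $f_m$. Hence the law of the solution is determined.

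\smallskip\noindent\emph{Convergence.} Let $\Pi_kY=\sum_{|m|\le k}Y(f_m)f_m$. By Skorokhod's representation, the convergence \eqref{eq:mart-conv} for the family $(f_m)_{|m|\le k}$ can be realized almost surely. It is then locally uniform, because the limit is continuous. As $\lambda_m^\eps\to\lambda_m$, the continuity of $\Phi$ yields $\Pi_k\cY^\eps\Rightarrow\Pi_k\cY$ in $\cD([0,\infty);H^{-\alpha})$.

Let $F$ be bounded and Lipschitz for the Skorokhod metric, which is dominated by the uniform distance. By \eqref{eq:tail}, both $\sup_\eps\E|F(\cY^\eps)-F(\Pi_k\cY^\eps)|$ and $\E|F(\cY)-F(\Pi_k\cY)|$ tend to $0$ as $k\to\infty$. Letting first $\eps\to0$ and then $k\to\infty$, we obtain $\E[F(\cY^\eps)]\to\E[F(\cY)]$. This proves Theorem \ref{th:flu}.\qed

\appendix
\section*{Appendix. Proof of Lemma \ref{lem:kernel}}

Fix $i,j$. We show that $\mu_{ij}^\eps$ concentrates at the origin, with limiting mass $\kappa_{ij}$. Put $a=\sigma_i\overline{\sigma_j}$. With sums over $m\in\{0,\dots,\eps^{-1}-1\}^d$, Fourier inversion gives $b_{0,j}=-\eps^d\sum_m\overline{\sigma_j(\eps m)}\,\phi_m$. So, by \eqref{eq:fourier},
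\[
\grad_iP_s^\eps b_{0,j}=-\eps^{d-1}\sum_ma(\eps m)\,e^{-s\lambda_m^\eps/2}\,\phi_m .
\]
Insert this real function into \eqref{eq:mu}, apply Parseval's identity and integrate in $s$. For $\beta\in\{0,1\}$ and $n\in\Z^d$, the result is
\[
\int e^{-\beta s}\phi_n(z)\,\mu_{ij}^\eps(\dd s,\dd z)
=\frac{\eps^d}2\sum_{\theta\in\T_\eps^d}G(2\beta\eps^2,\theta,\theta+\eps n),
\]
where
\[
G(r,\theta,\theta')=\frac{a(\theta)\,\overline{a(\theta')}}{r+|\sigma(\theta)|^2+|\sigma(\theta')|^2},
\qquad G(0,0,0)=0 .
\]
The denominator vanishes only at $(0,0,0)$, and $|a|\le|\sigma|^2$ gives $|G(r,\theta,\theta')|\le|\sigma(\theta)|^2$. Hence $G$ is continuous on the compact set $[0,1]\times\T^d\times\T^d$. The Riemann sums therefore converge to $\frac12\int_{\T^d}G(0,\theta,\theta)\,\dd\theta=\kappa_{ij}$, for every choice of $\beta$ and $n$.

Taking $\beta=0$ and $n=0$ shows that the mass of $\mu_{ij}^\eps$ tends to $\kappa_{ij}$. Since the limit does not depend on $(\beta,n)$, we also get
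\[
\int\rho\,\dd\mu_{ij}^\eps\longrightarrow0,\qquad
\rho(s,z)=1-e^{-s}+\sum_{\ell=1}^d\big(1-\cos(2\pi z_\ell)\big).
\]
The function $\rho\ge0$ is bounded away from $0$ outside each neighborhood of the origin, and $h$ is bounded and uniformly continuous. So for each $\delta>0$ there is $L<\infty$ such that
\[
|h_{t+s}^i(x+z)-h_t^i(x)|\le\delta+L\,\rho(s,z)
\qquad\text{for all } t,s\ge0,\ x,z\in\T^d,\ i\le d .
\]
Integrate against $\mu_{ij}^\eps$ and sum over $i$. Since $\kappa$ is symmetric, \eqref{eq:K} gives $\limsup_{\eps\to0}\norm{K^\eps h-\kappa h}_\infty\le\delta/2$, and $\delta$ is arbitrary.\qed

\end{document}
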